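\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\CM}{\mathfrak C_M}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Optimal initial regularity in the Cahn--Taylor scheme]
{On the optimal regularity of the initial set in the variational scheme for anisotropic surface diffusion with elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

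\begin{document}

\begin{abstract}
We prove that the Cahn--Taylor minimizing movements scheme for anisotropic surface diffusion with elasticity in $\R^n$, constrained to a thin tube of fixed width, converges in $C^1$ to the classical solution from every $C^{1,\alpha}$ initial set with $\alpha\ge\frac{n-1}{n+1}$. This is false for every smaller exponent. If the width of the tube shrinks with the time step, the range becomes $\alpha>\max\{0,\frac{n-3}{n-1}\}$. For $n\geq 3$ and $\alpha=\frac{n-3}{n-1}$ there are initial sets from which the scheme cannot move at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we determine how regular the initial set must be for the Cahn--Taylor scheme to approximate anisotropic surface diffusion with elasticity.

The equation describes a void $F$ in a stressed solid, whose shape changes because atoms diffuse along its boundary \cite{Mu}. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $w_0\in H^1(\Omega;\R^n)$. The free energy is $\G=P_\varphi+\E$, where
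\begin{equation}\label{energy}
P_\varphi(F)=\int_{\pa^*F}\varphi(\nu_F)\,d\Ha^{n-1},\qquad
\E(F)=\inf_{u\in w_0+H^1_0(\Omega;\R^n)}\int_{\Omega\setminus F}Q(\nabla u).
\end{equation}
The anisotropy $\varphi$ is one-homogeneous, smooth and positive away from the origin, and $D^2\varphi(\nu)>0$ on $\nu^\perp$. The elastic density is $Q(B)=\frac12\mathbb CB:B$, where the symmetric tensor $\mathbb C$ is positive definite on symmetric matrices and vanishes on skew ones. The evolution law is
\begin{equation}\label{flow}
V_t=\Delta_{\pa E_t}\big(H^\varphi_{E_t}-Q(\nabla u_{E_t})\big)\quad\text{on }\pa E_t .
\end{equation}
Here $V_t$ is the outer normal velocity, $H^\varphi$ is the anisotropic mean curvature and $u_{E_t}$ is the elastic equilibrium. Short time existence for regular data is due to Fusco, Julin and Morini, in the plane \cite{FJM2} and in the isotropic three-dimensional case \cite{FJM3}. For isotropic surface diffusion without elasticity see \cite{EMS}, and \cite{KL,LSS} for data without bounded curvature.

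Cahn and Taylor \cite{CT} proposed to discretize surface diffusion in time by means of
\begin{equation}\label{distance}
d_{H^{-1}}(F,E)=\sup\Big\{\int w\circ\pi\,(\chi_F-\chi_E):\ w\in\mathrm{Lip}(\pa E),\ \|\nabla_{\pa E}w\|_{L^2(\pa E)}\le1\Big\},
\end{equation}
where $\pi$ is the nearest point projection onto $\pa E$. Put $\F_h(F,E)=\G(F)+\frac1{2h}d_{H^{-1}}(F,E)^2$. Given $h,\beta>0$ and $E^h_0=E_0$, the set $E^h_k$ is chosen as a solution of
\begin{equation}\label{scheme}
\min\big\{\F_h(F,E^h_{k-1}):\ F\subset\Omega,\ F\Delta E^h_{k-1}\subset\{\dist(\cdot,\pa E^h_{k-1})\le\beta\}\big\}.
\end{equation}
The tube of width $\beta$ was introduced by Cicalese, Fusco, Julin and Kubin \cite{CFJK}. They proved convergence to the classical solution for isotropic surface diffusion in $\R^3$. Kubin \cite[Theorems 1.1 and 7.1]{Ku} treated \eqref{flow} in the plane, with an a priori bound on the $C^{3,1/4}$ norm of the displacement, and an $h$-dependent bound on its fourth derivatives, built into $\E$. Both papers assume that $E_0$ is of class $C^5$, and they propagate an $H^4$ bound. Related consistency results concern the volume preserving mean curvature flow \cite{JN} and the Mullins--Sekerka flow \cite{FJM26}.

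Our main result uses the energy \eqref{energy}, with no bound on the displacement. In the plane it lowers $C^5$ to $C^{1,1/3}$, and in $\R^3$ to $C^{1,1/2}$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\frac{n-1}{n+1}\le\alpha<1$, and let $E_0\Subset\Omega$ be an open set of class $C^{1,\alpha}$. Then \eqref{flow} has a unique maximal classical solution $(E_t)_{0\le t<T^*}$ starting from $E_0$. For every $T<T^*$ there are $\beta_0,h_0>0$ such that, if $h\le h_0$ and $h^{1/4}\le\beta\le\beta_0$, each problem \eqref{scheme} with $kh\le T$ has exactly one minimizer $E^h_k$. These sets do not depend on $\beta$ and are uniformly of class $C^{1,\alpha}$. As $h\to0$,
\[
\pa E^h_{\lfloor t/h\rfloor}\to\pa E_t\quad\text{in $C^{1,\gamma}$ for every $\gamma<\alpha$, uniformly for }t\in[0,T].
\]
\end{theorem}

A tube that shrinks with the time step allows rougher sets.

\begin{theorem}\label{thm:thin}
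For $\beta=h^{1/4}$ the conclusions of Theorem \ref{thm:main} hold for every $\alpha\in(0,1)$ with $\alpha>\frac{n-3}{n-1}$.
\end{theorem}

Neither range of exponents in $(0,1)$ can be enlarged.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] Let $n\ge2$, $\varphi=|\cdot|$ and $w_0=0$. There are a set $E_0\Subset\Omega$, of class $C^{1,\alpha}$ for all $\alpha<\frac{n-1}{n+1}$, a $C^1$ neighborhood of $E_0$, and a sequence $h_j\to0$ with the following property. For every $\beta>0$ and all large $j$, no minimizer $E_1^{h_j}$ lies in that neighborhood.
\item[(ii)] Let $n\ge3$. There is a set $E_0\Subset\Omega$ of class $C^{1,\frac{n-3}{n-1}}$ (of class $C^1$ if $n=3$), but not of class $C^2$, such that $d_{H^{-1}}(F,E_0)=\infty$ whenever $F\subset\Omega$ and $|F\Delta E_0|>0$. Hence $E^h_k=E_0$ for all $k$, $h$ and $\beta$.
\end{itemize}
\end{theorem}

For $w_0=0$ the scheme \eqref{scheme} is the one of \cite{CFJK,Ku}, so these examples apply to it as well. We do not decide whether, for fixed $\beta$ and $\alpha$ between the two thresholds, convergence survives in a weaker topology such as $L^1$.

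The first exponent has a simple heuristic explanation. One step acts at the length scale $\ell=h^{1/4}$. At this scale the oscillations of a $C^{1,\alpha}$ boundary may contain a volume $\ell^{1+\alpha}$ and store an energy $\ell^{2\alpha}$. A drop of that volume has perimeter $\ell^{(1+\alpha)(n-1)/n}$, which is much smaller than $\ell^{2\alpha}$ exactly when $\alpha<\frac{n-1}{n+1}$. If the drop sits at a focal point, then $\pi$ spreads it over a fixed portion of the boundary, and \eqref{distance} does not see how far the mass has traveled. At the second exponent, the image of $\pi$ can have zero capacity.

We now describe the proof. A $C^{1,\alpha}$ boundary need not have a neighborhood on which $\pi$ is continuous, so the normal coordinates of \cite{CFJK,Ku} are not available. We first construct a solution $G$ of the Euler--Lagrange equation of one step, in which the discrete velocity is a measure. We then show that $G$ is the only minimizer among competitors of small excess, using the monotonicity of $\pi$ in place of its differentiability. An induction on scales shows that every relevant competitor has small excess. Finally, a parabolic estimate in Morrey norms propagates the $C^{1,\alpha}$ bound.

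Several tools come from other work. The Lipschitz approximation is constructed as in \cite{DLS}. Small cracks are handled with the Korn inequality of \cite{CCS}; the principle that they do not pay where the stress is bounded appears in \cite{CGP}. The parabolic norms are of the kind used in \cite{KL}, and smoothness of the limit follows from Angenent's parameter trick \cite{An}. Hypersurfaces with badly behaved projections are studied in \cite{Sa}.

Sections \ref{sec:not} and \ref{sec:set} collect the facts we need about the projection, the distance and the elastic energy. Section \ref{sec:one} treats one step of the scheme, and Section \ref{sec:it} the iteration. Sections \ref{sec:short} and \ref{sec:global} prove Theorems \ref{thm:main} and \ref{thm:thin}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

\section{Notation and useful formulas}\label{sec:not}
We write $m=n-1$, and we denote by $\|\cdot\|_p$ and $\|\cdot\|_{1,\alpha}$ the norms of $L^p$ and $C^{1,\alpha}$. Competitors are identified up to null sets. Until Section \ref{sec:sharp} we fix $\alpha\in(0,1)$ and put
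\[
\ell=h^{1/4},\qquad\delta=\ell^{1+\alpha},\qquad\Lambda=\ell^{\alpha-1},\qquad\kappa=\tfrac12\min\{\alpha,1-\alpha\}.
\]

\subsection{Regular sets}
A \emph{collar} is a smooth embedding of $\Sigma\times[-4\sigma,4\sigma]$ in $\Omega$, where $\Sigma$ is a closed Riemannian $m$-manifold, with two properties. It carries the product measure $dx\,ds$ to Lebesgue measure, and $\{s=0\}$ bounds a set compactly contained in $\Omega$ and lying on the side $s<0$. We denote by $E_e$ the set that equals $\{s<e(x)\}$ in the collar and agrees with that set elsewhere.

Every $C^{1,\alpha}$ set compactly contained in $\Omega$ is of the form $E_e$, with $e\in C^{1,\alpha}$ and $|e|<\sigma$, in some collar. To see this, flow a smooth approximation of its boundary along a smooth transversal field, and reparametrize the flow lines so that the Jacobian is one. We set
\[
\CM=\{e\in C^{1,\alpha}(\Sigma):\ \|e\|_{1,\alpha}\le M,\ |e|\le2\sigma\}.
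\]
We write $|x-y|$ for the distance in $\Sigma$ and $B_r(x)$ for its balls. Unless stated otherwise, constants depend only on $M$, $\alpha$, the collar and the data in \eqref{energy}.

We have $P_\varphi(E_e)=\int_\Sigma\Phi(x,e,\nabla e)\,dx$, with $\Phi(x,s,p)$ smooth and $\Phi_{pp}>0$. The anisotropic mean curvature is
\begin{equation}\label{H}
H[e]=\Phi_s(x,e,\nabla e)-\div\Phi_p(x,e,\nabla e)=-a[e]:\nabla^2e+a'[e].
\end{equation}
Functions and measures on $\pa E_e$ are regarded as defined on $\Sigma$, and
\[
\int_{\pa E_e}|\nabla_{\pa E_e}w|^2\,d\Ha^m=\int_\Sigma A[e]\nabla w\cdot\nabla w\,dx .
\]
The coefficients $a[e]$, $a'[e]$, $A[e]$ are smooth functions of $(x,e,\nabla e)$, and $a[e]=\Phi_{pp}$ and $A[e]$ are positive definite.

\subsection{The projection}
Let $e\in\CM$, $E=E_e$ and $d=\dist(\cdot,\pa E)$. Let $\pi$ be a Borel selection of nearest points. We use the same letter for its $\Sigma$-coordinate. For $z=(x,s)$ in the collar,
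\begin{equation}\label{shift}
C^{-1}|s-e(x)|\le d(z)\le C|s-e(x)|,\qquad|\pi(z)-x|\le Cd(z).
\end{equation}

\begin{lemma}\label{lem:proj}
There is $\theta_0>0$ such that the following holds if $\|g-e\|_{C^1}\le\theta_0$.
\begin{itemize}
\item[(a)] For a.e.\ $x$, the point $(x,g(x))$ has only one nearest point on $\pa E$. In particular $\pi$ is continuous there.
\item[(b)] Suppose also that $g\in W^{2,1}$, and use the coordinates $x$ and $t=s-g(x)$. Let $V\ge0$ be Lipschitz and supported in a closed Euclidean ball $B\subset\{0<d<\theta_0\}$. Then, for $f\in C^0(\Sigma)$,
\[
\Big|\int f\circ\pi\ \pa_tV\Big|\le C\osc_B(f\circ\pi)\int\Big(|\nabla_xV|+\frac Vd+V|\nabla^2g|\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x$ be a point of differentiability of the Lipschitz function $d^2(x,g(x))$. The squared distance from any nearest point touches this function from above at $x$. Hence the difference of two nearest points is normal to the graph of $g$. Short chords of $\pa E$ are almost tangent to that graph, so the difference is zero.

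(b) The map $\pi$ is monotone: $(\pi(z)-\pi(z'))\cdot(z-z')\ge0$. Therefore $T_\eps(z)=z-\eps(z-\pi(z))$ satisfies $|T_\eps z-T_\eps z'|\ge(1-\eps)|z-z'|$, and
\begin{equation}\label{contr}
\int\Psi\circ T_\eps\le(1-\eps)^{-n}\int\Psi\qquad\text{for every Borel function }\Psi\ge0 .
\end{equation}
Put $\mathbf n=(z-\pi(z))/d$ and $\lambda=\mathbf n\cdot\nabla t$. For small $\theta_0$, the function $\lambda$ has constant sign on $B$ and $|\lambda|\ge c$. Let $\phi$ be either $f\circ\pi-\inf_Bf\circ\pi$ or $\sup_Bf\circ\pi-f\circ\pi$. Both $\phi$ and $\mathbf n$ are invariant under $T_\eps$.

Assume first that $g$ is smooth. Take $\Psi=\phi V/(d|\lambda|)$ in \eqref{contr} and differentiate at $\eps=0$. This gives $-\int d\,\pa_{\mathbf n}\Psi\le n\int\Psi$. We have
\[
\pa_{\mathbf n}d=1,\qquad|\pa_{\mathbf n}\lambda|\le C(1+|\nabla^2g|),\qquad\pa_{\mathbf n}V=\lambda\,\pa_tV+O(|\nabla_xV|).
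\]
Hence $-\operatorname{sgn}\lambda\int\phi\,\pa_tV$ is bounded above by the right-hand side in (b). Since $\int\pa_tV=0$, the two choices of $\phi$ prove the claim. In general, approximate $g$ in $C^1\cap W^{2,1}$.
\end{proof}

\section{Setting of the problem}\label{sec:set}
\subsection{The $H^{-1}$ distance}
Let $\xi_F$ be the push-forward of $(\chi_F-\chi_E)\,dz$ by $\pi$. Then $d_{H^{-1}}(F,E)=\|\xi_F\|_*$, where $\|\cdot\|_*$ is the norm dual to $(\int A[e]\nabla w\cdot\nabla w)^{1/2}$. By mollification, every $w\in C^0\cap H^1$ is an admissible test function. For $F=E_{e+v}$ we write $\xi_v$ instead of $\xi_F$.

\begin{lemma}\label{lem:xi}
After decreasing $\theta_0$, the following estimates hold for $\|v\|_{C^1}\le\theta_0$, $\rho\le1$ and $w\in C^1(\Sigma)$:
\begin{gather}
|\xi_v|(B_\rho(y))\le C\|v\|_\infty\big(\rho+|v(y)|\rho^\alpha\big)^m,\label{frost}\\
\Big|\langle\xi_v,w\rangle-\int vw\Big|\le C\int v(x)^2\sup_{B_{C|v(x)|}(x)}|\nabla w|\,dx,\label{xiv}\\
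\|v\|_2^2\le C\|\xi_v\|_*\|\nabla v\|_2.\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=(x,s)\in E_{e+v}\Delta E$ and $\pi(z)\in B_\rho(y)$. By \eqref{shift}, $|x-y|\le\rho+C|v(x)|$. This proves \eqref{frost} when $\rho\ge\|v\|_\infty$. It also gives $|v(x)|\le2(|v(y)|+\rho)$, and so
\[
d(z)\le\tau:=C\min\{\|v\|_\infty,|v(y)|+\rho\}.
\]
Now $z=\pi(z)\pm d(z)\nu_E(\pi(z))$, and $\nu_E$ is $\alpha$-H\"older. Thus $z$ lies within distance $C(\rho+\tau\rho^\alpha)$ of the normal segment at $y$ of length $2\tau$. This proves \eqref{frost} when $\rho\le\|v\|_\infty$. Estimate \eqref{xiv} follows from \eqref{shift}, and the choice $w=v$ gives \eqref{L2}.
\end{proof}

\subsection{Elastic energy}
Let $u_e$ be the equilibrium in $\Omega\setminus\overline{E_e}$, taken to be zero on the components that do not reach $\pa\Omega$. Set $q[e](x)=Q(\nabla u_e)(x,e(x))$. We use the following standard facts, uniformly for $\|e\|_{1,\alpha}\le M$ and $|e|\le3\sigma$.

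By Korn's inequality and the Schauder estimates for the traction problem, $u_e$ is bounded in $C^{1,\alpha}$ in the collar, up to $\pa E_e$. We extend it to a function in $H^1(\Omega)$ which is uniformly Lipschitz in the collar. Using this extension as a competitor, we get
\begin{equation}\label{ellip}
|\E(E_e)-\E(E_{e'})|\le C\|e-e'\|_\infty .
\end{equation}
The map $e\mapsto q[e]$ is smooth from $C^{1,\alpha}$ to $C^\alpha$, with bounded derivatives of each order. So is $(e,\lambda)\mapsto q[e\circ\tau_\lambda^{-1}]\circ\tau_\lambda$ for small $\lambda\in\R^N$, if $\tau_\lambda$ is a smooth family of diffeomorphisms of $\Sigma$ with $\tau_0=\mathrm{id}$. Indeed, pull the problem back by $(x,s)\mapsto(\tau_{\chi(s)\lambda}(x),s+\chi(s)e(x))$, with a suitable cutoff $\chi$. One obtains a uniformly invertible linear problem on a fixed domain, whose $C^\alpha$ coefficients depend smoothly on $(e,\lambda)$.

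For irregular competitors we need the following case of \cite[Theorem 4.1 and Remark 4.2]{CCS}.

\begin{theorem}[Cagnetti--Chambolle--Scardia]\label{thm:korn}
Let $U\subset\R^n$ be a bounded Lipschitz domain, and let $\phi\in SBV(U;\R^n)$ satisfy $\nabla\phi\in L^2$ and $\Ha^m(J_\phi)<\infty$. There is $\tilde\phi\in H^1(U;\R^n)$ with
\[
|\{\tilde\phi\ne\phi\}|\le C\Ha^m(J_\phi)^{n/m},\qquad\|\sym\nabla\tilde\phi\|_2\le C\|\sym\nabla\phi\|_2 .
\]
The constant is uniform over families of uniformly Lipschitz, uniformly bi-Lipschitz equivalent domains.
\end{theorem}

\subsection{Classical solutions}
In a collar, \eqref{flow} reads
\begin{equation}\label{pde}
\pa_te=\div(A[e]\nabla\mu),\qquad\mu=H[e]-q[e].
\end{equation}
A \emph{classical solution} is a family of sets $E_t\Subset\Omega$ which is smooth and solves \eqref{flow} for $t>0$, and which attains its initial datum as follows. For small $t$ we have $E_t=E_{e(t)}$ in some collar, $e(t)$ is bounded in $C^{1,\alpha}$, and $e(t)\to e(0)$ uniformly as $t\to0$.

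\section{Preliminary estimates}\label{sec:one}
From here to the end of Section \ref{sec:global} we assume $\alpha>\frac{n-3}{n-1}$, that is, $2-m+\alpha m>0$. This section is devoted to the following description of one step.

\begin{theorem}\label{thm:step}
There is $\beta_0=\beta_0(M)>0$ with the following property. Let $e\in\CM$, $E=E_e$ and $\ell\le\beta\le\beta_0$. Assume that $\alpha\ge\frac{n-1}{n+1}$ or that $\beta=\ell$. Then $\F_h(\cdot,E)$ has exactly one minimizer $G$ among the sets $F$ with $F\Delta E\subset\{d\le\beta\}$. It does not depend on $\beta$, and $G=E_g$ with $g=e+v$. Moreover, there is $\mu\in C^0\cap H^1(\Sigma)$ such that
\begin{equation}\label{EL}
H[g]-q[g]=\mu\big(\pi(\cdot,g)\big),\qquad h\div(A[e]\nabla\mu)=\xi_v .
\end{equation}
For all $p<\infty$ and all balls $B_\ell$,
\begin{gather}
|v|+\ell|\nabla v|\le C\delta,\qquad\|g\|_{1,\alpha}\le C,\qquad\Big(\fint_{B_\ell}|\nabla^2g|^p\Big)^{1/p}\le C_p\Lambda,\label{estg}\\
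|\mu|+\ell\Big(\fint_{B_\ell}|\nabla\mu|^2\Big)^{1/2}\le C\Lambda,\qquad|\mu(x)-\mu(y)|\le C\frac\Lambda\ell\big(|x-y|+|v(x)|\big).\label{estmu}
\end{gather}
\end{theorem}

\subsection{Estimate for the height function}
\begin{proposition}\label{prop:crit}
For $e\in\CM$ and small $h$ there are $g=e+v$ and $\mu$ satisfying \eqref{EL}--\eqref{estmu}.
\end{proposition}

\begin{proof}
We use Schauder's fixed point theorem. The constant $K$ will be large, $\ell$ is small depending on $K$, and $C$ does not depend on $K$.

\textit{Step 1: the map.} Let $\mathcal K\subset C^1\times C^0$ be the closed convex set of pairs $(\bar v,\bar\mu)$ such that
\[
\|\bar v\|_\infty+\ell\|\nabla\bar v\|_\infty+\delta[\nabla\bar v]_{C^\alpha}+\ell^2\|\bar\mu\|_\infty\le K\delta
\]
and $|\bar\mu(x)-\bar\mu(y)|\le\Lambda$ for $|x-y|\le\ell^{1+\alpha/2}$. For such a pair, put $\bar g=e+\bar v$ and
\[
Y=\Phi_p(x,\bar g,\nabla\bar g)-a[e]\nabla\bar v,\qquad R=q[\bar g]-\Phi_s(x,\bar g,\nabla\bar g)+\bar\mu(\pi(\cdot,\bar g))-\bar\mu .
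\]
By Taylor's formula, $Y-\Phi_p(x,e,\nabla e)$ has $C^\alpha$ norm at most $C_K\ell^\alpha$. Thus $\|Y\|_{C^\alpha}\le C$. Also $|R|\le2\Lambda$, by \eqref{shift}. We let $(v,\mu)$ solve
\begin{equation}\label{lin}
-\div(a[e]\nabla v)-\mu=\div Y+R,\qquad h\div(A[e]\nabla\mu)-v=\xi_{\bar v}-\bar v .
\end{equation}
A fixed point of this map solves \eqref{EL}.

On a small ball $B_r(x)$, the Green function of $\div(A[e]\nabla\cdot)$ at $(y,y')$ is at most $C\int_{|y-y'|}^{4r}\rho^{1-m}d\rho$; see \cite{LSW}, the case $m=1$ being elementary. By \eqref{frost}, the Green potential of $|\xi_{\bar v}|$ in $B_r(x)$ is therefore at most
\begin{equation}\label{pot}
CK\delta\,\Gamma(r),\qquad\Gamma(r)=r^2+(|\bar v(x)|+r)^mr^{2-m+\alpha m}.
\end{equation}
In particular $\xi_{\bar v}\in H^{-1}$. Testing the homogeneous version of \eqref{lin} with $(v,-\mu)$ shows that its solutions are locally constant, and hence zero. By the Fredholm alternative, \eqref{lin} has a unique solution in $H^1\times H^1$. It is bounded, by \eqref{pot} and the usual $L^p$ bootstrap.

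\textit{Step 2: local estimates.} Put $S=\|v\|_\infty+\ell^2\|\mu\|_\infty$. The Schauder estimate on balls of radius $\ell$ gives
\begin{equation}\label{loc1}
\ell\|\nabla v\|_\infty+\delta[\nabla v]_{C^\alpha}\le C(S+\delta).
\end{equation}
Let $\mu_r$ be the $A[e]$-harmonic replacement of $\mu$ in $B_r(x)$. By \eqref{pot},
\[
|\mu-\mu_r|\le Ch^{-1}(S+K\delta)\Gamma(r)\quad\text{in }B_r(x).
\]
For fixed $h$ and bounded $S$, this yields a uniform modulus of continuity for $\mu$. If $r\ge|\bar v(x)|$, then $\Gamma(r)\le Cr^2$, and so $|\nabla(\mu_r-\mu_{2r})|\le Ch^{-1}(S+K\delta)r$ in $B_{r/2}(x)$. We sum over dyadic radii, starting from $|\nabla\mu_\ell|\le CS\ell^{-3}$ and stopping at $r\simeq|x-y|+|\bar v(x)|$. The result is
\begin{equation}\label{loc2}
|\mu(x)-\mu(y)|\le C(S+K\delta)\ell^{-3}\big(|x-y|+|\bar v(x)|\big).
\end{equation}

\textit{Step 3: for every $\eps>0$ we have $S\le\eps K\delta$ if $K$ is large and $\ell$ is small.} Otherwise there is a sequence with $K\to\infty$, $K\delta/\ell\to0$ and $S>\eps K\delta$. Dilate $v/S$ and $\ell^2\mu/S$ by the factor $1/\ell$ around a point where $|v|+\ell^2|\mu|\ge S/2$. By \eqref{loc1} and \eqref{loc2}, a subsequence converges locally uniformly to a bounded nonzero pair $(v_\infty,\mu_\infty)$ on $\R^m$.

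The rescaled right-hand sides of \eqref{lin} tend to zero as distributions. For the first this holds because $\delta/S\to0$. For the second it follows from \eqref{xiv}, since $(K\delta)^2/(\ell S)\to0$. Hence $-a_0:D^2v_\infty=\mu_\infty$ and $A_0:D^2\mu_\infty=v_\infty$, with constant positive matrices $a_0,A_0$. The symbol $1+(a_0\eta\cdot\eta)(A_0\eta\cdot\eta)$ is at least one, so the Fourier transform gives $v_\infty=\mu_\infty=0$. This is a contradiction.

\textit{Step 4: conclusion.} By \eqref{loc1}, \eqref{loc2} and Step 3, we can fix $K$ so that the map sends $\mathcal K$ into a compact subset of $\mathcal K$. The map is continuous, by uniqueness for \eqref{lin}, Lemma \ref{lem:proj}(a), and the continuity of $q$ in $C^{1,\alpha/2}$. So it has a fixed point.

At the fixed point, $|H[g]|\le C\Lambda$. Difference quotients give $g\in H^2$. The Calder\'on--Zygmund estimate, applied to $g$ minus its first order Taylor polynomial, gives the last bound in \eqref{estg}. To bound $\nabla\mu$, test the second equation in \eqref{EL} with $\eta^2\mu$, where $\eta$ is a cutoff at scale $\ell$, and use \eqref{frost}.
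\end{proof}

\subsection{Minimality estimate}
Let $G=E_g$ be given by Proposition \ref{prop:crit}. In the rest of this section we use the coordinates $(x,t)$ with $t=s-g(x)$, so that $\pa G=\{t=0\}$. Set
\[
\hat\mu=\mu\circ\pi,\qquad\varrho(x,t)=H[g+t](x)-q[g](x)-\hat\mu(x,t),\qquad j_k(\psi)=\min\{\psi^2,k|\psi|\}.
\]
Then $\varrho(x,0)=0$ and $|\varrho|\le C(\Lambda+|\nabla^2g|)$. We combine \eqref{estg} for $p=n$ with H\"older's and Sobolev's inequalities on balls of radius $\ell$. This gives
\begin{equation}\label{hess}
\int_\Sigma|\nabla^2g||\phi|\le C\Lambda\big(\|\phi\|_1+\ell|D\phi|(\Sigma)\big)\qquad\text{for }\phi\in BV(\Sigma).
\end{equation}
The next lemma says that $\varrho$ contributes only at second order, although $\hat\mu$ may be discontinuous.

\begin{lemma}\label{lem:second}
Let $\psi,\omega$ be Lipschitz functions on $\Sigma$ with $|\psi|\le\sigma/2$ and $0\le\omega\le1$. Then
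\[
\Big|\int_\Sigma\omega\int_0^{\psi}\varrho\,dt\,dx\Big|\le C\frac\Lambda\ell\int(\omega+\ell|\nabla\omega|)j_\ell(\psi)+C\ell^\alpha\int|\nabla\psi|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{hess} with $\phi=\omega j_\ell(\psi)$, the right-hand side controls
\begin{equation}\label{aux}
\ell^{-1}\int\omega\,j_\ell(\psi)(1+|\nabla^2g|).
\end{equation}
Since $|H[g+t]-H[g]|\le C|t|(1+|\nabla^2g|)$ and $\psi^2\le Cj_\ell(\psi)/\ell$, the curvature part of $\varrho(x,t)-\varrho(x,0)$ is bounded by \eqref{aux}.

It remains to treat $\hat\mu(x,t)-\hat\mu(x,0)$. We consider $\psi\ge0$; the negative part is handled in the same way. For $t\ge|v(x)|/2$, \eqref{shift} and \eqref{estmu} give $|\hat\mu(x,t)-\hat\mu(x,0)|\le C\frac\Lambda\ell\min\{t,\ell\}$. We may therefore replace $\psi$ by $\psi_1=\min\{\psi,|v|/2\}$ in the upper limit of integration.

On $\{|t|\le|v|/2\}$ we have $d\simeq|v|$. On a Whitney ball of $\R^n\setminus\pa E$ of radius $r$ which meets this region, \eqref{estmu} gives $\osc\hat\mu\le C\Lambda r/\ell$. Let
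\[
V=\omega\,(\psi_1-t-\eps)_+\min\{t_+/\eps,1\}.
\]
Multiply $V$ by a Whitney partition of unity, apply Lemma \ref{lem:proj}(b) to each piece, and sum. Then let $\eps\to0$, using Lemma \ref{lem:proj}(a). We obtain
\[
\Big|\int\omega\int_0^{\psi_1}\!\big(\hat\mu(x,t)-\hat\mu(x,0)\big)\Big|
\le C\frac\Lambda\ell\int\Big(\omega|v|\psi_1|\nabla\psi_1|+\big(\omega+\delta|\nabla\omega|+\delta\omega|\nabla^2g|\big)\psi_1^2\Big).
\]
Distinguishing the cases $\psi_1=\psi$ and $\psi_1=|v|/2$, we see that $|v|\psi_1|\nabla\psi_1|\le C(\psi_1^2+\ell^2|\nabla\psi|^2)$. We conclude by $\psi_1^2\le j_\ell(\psi)$, $\Lambda\delta\le1$ and \eqref{aux}.
\end{proof}

Let now $F$ be a set of finite perimeter with $F\Delta G\subset\{|t|\le b\}$. Let $(\nu',\nu_t)$ be its normal for the product metric in $(x,t)$. Define the \emph{excess}, in that metric, by
\[
X=X(F,g)=\int_{\pa^*F}(1-\nu_t)\,d\Ha^m=\Ha^m(\pa^*F)-|\Sigma| .
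\]
The field $\nabla\varphi(\nabla t)$ belongs to $W^{1,p}$ and has divergence $H[g+t]$. By the divergence theorem and the ellipticity of $\varphi$,
\begin{equation}\label{calib}
\begin{split}
P_\varphi(F)-P_\varphi(G)-\int(\chi_F-\chi_G)H[g+t]
&=\int_{\pa^*F}\big(\varphi(\nu_F)-\nabla\varphi(\nabla t)\cdot\nu_F\big)\\
&\simeq\int_{\pa^*F}\Big|\nu_F-\frac{\nabla t}{|\nabla t|}\Big|^2\simeq X .
\end{split}
\end{equation}

\begin{lemma}\label{lem:lip}
Let $\theta\in(0,1)$, and let $b+X$ be small. There is a $\theta$-Lipschitz function $\psi$ with $|\psi|\le b$ such that $W=F\Delta E_{g+\psi}$ satisfies
\begin{gather}
\int|\nabla\psi|^2+P(W)\le CX,\qquad|W|\le C\min\{X^{n/m},bX\},\label{lip}\\
\E(F)\ge\E(G)-\int(\chi_F-\chi_G)q[g]-C\Big(bX+X^{n/m}+\frac1b\int\psi^2\Big).\label{elast}
\end{gather}
Here the constants also depend on $\theta$.
\end{lemma}

\begin{proof}
\textit{Step 1: approximation.} For $B\subset\Sigma$ put $\mathfrak e(B)=\Ha^m(\pa^*F\cap(B\times\R))-|B|$. This is a positive measure of mass $X$. The function $f(x)=\int(\chi_F-\chi_G)(x,t)\,dt$ satisfies $|Df|(B)^2\le2\mathfrak e(B)(|B|+\mathfrak e(B))$. If $\#(x)$ is the number of points of $\pa^*F$ above $x$, then $\int_B(\#-1)\le\mathfrak e(B)$.

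Let $\Sigma'$ be the set where the maximal function of $\mathfrak e$ is at most $\eps=\eps(\theta)$. Then $|\Sigma\setminus\Sigma'|\le CX/\eps$. After removing a null set from $\Sigma'$, the slice of $F$ above each $x\in\Sigma'$ is $\{t<f(x)\}$, and $f$ is $C\sqrt\eps$-Lipschitz on $\Sigma'$. Let $\psi$ be a Lipschitz extension of $f|_{\Sigma'}$ with values in $[-b,b]$, and put $G'=E_{g+\psi}$. The graph of $\psi$ over $\Sigma'$ lies in $\pa^*F$. Hence $\int|\nabla\psi|^2+\Ha^m(\pa^*F\Delta\pa G')\le CX$. The isoperimetric inequality and slicing give \eqref{lip}.

\textit{Step 2: the energy of the graph.} The map $\Theta(x,t)=(x,t+\psi(x)(1-|t|/2b)_+)$ is uniformly bi-Lipschitz and sends $G$ to $G'$. In Euclidean coordinates,
\[
\|D\Theta-I\|_2^2\le C\mathcal R,\qquad\mathcal R:=bX+b^{-1}\int\psi^2 .
\]
Put $u=u_g$ and $u'=u\circ\Theta^{-1}$. Since $\nabla u$ is bounded in the collar, a change of variables and Taylor's formula give
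\begin{equation}\label{shape}
\begin{split}
\int_{\Omega\setminus G'}Q(\nabla u')&=\E(G)+\int_{\Omega\setminus G}\big(Q(\nabla u)I-\nabla u^T\mathbb C\nabla u\big):(D\Theta-I)+O(\mathcal R)\\
&=\E(G)-\int q[g]\psi+O(\mathcal R).
\end{split}
\end{equation}
In the second line we used that the tensor in parentheses is divergence free and that $(\mathbb C\nabla u)\nu_G=0$.

Let $\tilde\phi\in H^1(\Omega\setminus\overline{G'})$ vanish on $\pa\Omega$. Test the equation for $u$ with $\tilde\phi\circ\Theta$, and apply Korn's inequality on the components that reach $\pa\Omega$. This gives
\begin{equation}\label{resid}
\Big|\int_{\Omega\setminus G'}\mathbb C\nabla u':\nabla\tilde\phi\Big|\le C\mathcal R^{1/2}\|\sym\nabla\tilde\phi\|_2 .
\end{equation}

\textit{Step 3: the energy of $F$.} Let $\phi\in C_c^\infty(\Omega;\R^n)$ and $J=\|\sym\nabla\phi\|_{L^2(\Omega\setminus F)}$. Apply Theorem \ref{thm:korn} to $\phi\chi_{\Omega\setminus F}$ on each component of $\{g+\psi<s<4\sigma\}$. Its jump set there has measure at most $CX$. We get a function $\tilde\phi$ with $\|\sym\nabla\tilde\phi\|_2\le CJ$ which equals $\phi$ outside a set of measure $CX^{n/m}$.

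The difference $\tilde\phi-\phi$ vanishes on half of each component of the layer $\{3\sigma<s<4\sigma\}$. By the Korn--Poincar\'e inequality, its $L^2$ norm in the layer is at most $CJ$. Using a cutoff in the layer, we may thus extend $\tilde\phi$ by $\phi$ outside the collar and keep both bounds.

The functions $\chi_{\Omega\setminus F}\nabla\phi$ and $\chi_{\Omega\setminus G'}\nabla\tilde\phi$ differ only on a subset of the collar of measure $CX^{n/m}$, and $\nabla u'$ is bounded there. By \eqref{resid},
\[
\Big|\int_{\Omega\setminus F}\mathbb C\nabla u':\nabla\phi\Big|\le C(\mathcal R+X^{n/m})^{1/2}J .
\]
Since $\int_{\Omega\setminus F}Q(\nabla\phi)\ge cJ^2$, it follows that
\[
\int_{\Omega\setminus F}Q(\nabla u'+\nabla\phi)\ge\int_{\Omega\setminus F}Q(\nabla u')-C(\mathcal R+X^{n/m}).
\]
Take the infimum over $\phi$, and use \eqref{shape} and $|W|\le CX^{n/m}$. This proves \eqref{elast}.
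\end{proof}

The exponent $\frac{n-1}{n+1}$ enters in the following stability inequality.

\begin{proposition}\label{prop:stab}
There is $c_0=c_0(M)>0$ with the following property. Let $K\ge1$, $b\ge\ell$, $F\Delta G\subset\{|t|\le b\}$ and $\F_h(F,E)<\infty$. Assume that either
\[
\text{\rm(A)}\quad\alpha\ge\tfrac{n-1}{n+1}\ \text{ and }\ X\le K\ell^{2\alpha},\qquad\text{or}\qquad\text{\rm(B)}\quad b\le K\ell .
\]
If $b+X$ is small, depending on $M$ and $K$, then
\[
\F_h(F,E)-\F_h(G,E)\ge c_0N,\qquad N:=X+\frac1{2h}\|\xi_F-\xi_G\|_*^2 .
\]
Moreover, $N=0$ only if $F=G$.
\end{proposition}

\begin{proof}
We write $o(N)$ for $N$ times a quantity that tends to zero as $b+X\to0$, with $M$ and $K$ fixed. Constants without a subscript do not depend on $K$. Let $\psi$ and $W$ be as in Lemma \ref{lem:lip}, with $\theta$ fixed in Step 1. Put $I_k=\int j_k(\psi)$. The condition $\alpha\ge\frac{n-1}{n+1}$ means that
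\begin{equation}\label{thresh}
\Lambda\,\ell^{2\alpha/m}\le1 .
\end{equation}
So \eqref{lip} gives $\Lambda|W|\le C_KX$ in case (A), and $\Lambda|W|=o(N)$ in case (B). Below, $\omega:\Sigma\to[0,1]$ is any function with $|\nabla\omega|\le b^{-1/2}$.

\textit{Step 1: interpolation.} We claim that, for $0<k\le\ell$,
\begin{equation}\label{interp}
\int\omega j_k(\psi)\le C\Big(\ell^2N+k\int_W\omega\circ\pi+\sqrt b\,I_k\Big).
\end{equation}
Let $\psi^k$ be the truncation of $\psi$ to $[-k,k]$, and let $w$ be a mollification of $\psi^k$ at scale $\ell$. Then $|w|\le k$, $\|w\|_2^2\le CI_k$ and $\|\nabla w\|_2^2\le CX$. Let $\mathcal M$ be the maximal function of $|\nabla\psi|$.

Take $z=(x,t)$ with $|t|\le|\psi(x)|$, so that $|\pi(z)-x|\le C(\delta+|\psi(x)|)$. The mean of $|\psi-\psi(x)|$ on $B_\ell(\pi(z))$ is at most $C\ell\mathcal M(x)$ if $|\psi(x)|\le\ell$, and at most $C\theta|\psi(x)|$ otherwise. These constants do not depend on $\theta$. We also have the elementary inequality
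\[
|\psi(x)|\,|\psi^k(y)-\psi^k(x)|\le2|\psi^k(x)|\,|\psi(y)-\psi(x)| .
\]
Since $\psi\psi^k=j_k(\psi)\geq|\psi^k|^2$, for a small fixed $\theta$ we get
\[
\psi(x)\,w(\pi(z))\ge\tfrac12j_k(\psi(x))-C\ell^2\mathcal M(x)^2 .
\]
Multiply by $\omega(\pi(z))$, which is at least $\omega(x)-C\sqrt b$. Average over $t$ between $0$ and $\psi(x)$, and integrate in $x$. This yields
\[
\tfrac12\int\omega j_k(\psi)\le\langle\xi_F-\xi_G,\omega w\rangle+k\int_W\omega\circ\pi+C\sqrt b\,I_k+C\ell^2X .
\]
The first term on the right is at most $C\ell^2N^{1/2}(X+I_k/b)^{1/2}$, and $\ell^2/b\le\sqrt b$. This proves \eqref{interp}.

Taking $\omega=1$, first with $k=\ell$ and then with $k=\delta$, we obtain
\begin{equation}\label{vol}
\frac\Lambda\ell I_\ell\le C_KN,\qquad
\Lambda|F\Delta G|\le\Lambda\big(|W|+\delta|\Sigma|+I_\delta/\delta\big)\le C_KN+C\ell^{2\alpha}.
\end{equation}
In particular, $N=0$ implies $|W|=0$ and $\psi=0$, that is, $F=G$.

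\textit{Step 2: expansion of the functional.} By the second equation in \eqref{EL},
\[
\frac{\|\xi_F\|_*^2-\|\xi_G\|_*^2}{2h}=\frac{\|\xi_F-\xi_G\|_*^2}{2h}-\int(\chi_F-\chi_G)\hat\mu .
\]
We add \eqref{calib} and \eqref{elast}. Since $b^{-1}\int\psi^2\le I_\ell/\ell=o(N)$, we get
\begin{equation}\label{expand}
\F_h(F,E)-\F_h(G,E)\ge cN+\int(\chi_F-\chi_G)\varrho-o(N).
\end{equation}
To estimate the last integral with the weight $\omega$, split it at $E_{g+\psi}$. On the graph part use Lemma \ref{lem:second}, \eqref{interp} and \eqref{vol}. On $W$ use $|\varrho|\le C(\Lambda+|\nabla^2g|)$, and apply \eqref{hess} to $\omega\chi_W(\cdot,t)$ for each $t$. The result is
\begin{equation}\label{good}
\Big|\int\omega(\chi_F-\chi_G)\varrho\Big|\le C\Lambda\int_W(\omega+\omega\circ\pi)+o(N).
\end{equation}
In case (B), the choice $\omega=1$ ends the proof. From now on we assume (A).

\textit{Step 3: choice of the weight.} Cover $\Sigma$ with bounded overlap by balls $B_i$ of radius $\sqrt b$. Let $p_i$ be the perimeter of $W$ in $B_i\times\R$, so that $\sum p_i\le CX$. Since $W\subset\{|t|\le b\}$, the relative isoperimetric inequality in $B_i\times(-\sqrt b,\sqrt b)$ gives $|W\cap(B_i\times\R)|\le Cp_i^{n/m}$.

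Call $B_i$ \emph{bad} if $p_i>\eps\ell^{2\alpha}$. Let $\omega=0$ on the doubled bad balls, and let $\omega=1$ outside the union $U$ of the tripled bad balls. Both $\omega$ and $\omega\circ\pi$ vanish on the part of $W$ above the bad balls. Thus, by \eqref{thresh},
\[
\Lambda\int_W(\omega+\omega\circ\pi)\le C\Lambda(\eps\ell^{2\alpha})^{1/m}X\le C\eps^{1/m}X .
\]
We fix $\eps$, independently of $K$, so that \eqref{good} is at most $cN/2+o(N)$. There are at most $C_K$ bad balls, so $|U|\to0$ as $b\to0$.

\textit{Step 4: the bad balls.} Put $\zeta=1-\omega$. It remains to show that $\int\zeta(\chi_F-\chi_G)\varrho=o(N)$. We may assume that a bad ball exists. Then $\ell^{2\alpha}\le CX$, and \eqref{vol} gives $\Lambda|F\Delta G|\le C_KN$. Write
\[
\varrho=-\div_xY-\hat\mu+O(1),\qquad Y(x,t)=\Phi_p(x,g+t,\nabla g).
\]
The bounded term contributes $C|F\Delta G|=o(N)$. By \eqref{estmu}, the term $\hat\mu$ contributes at most
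\[
|\langle\xi_F-\xi_G,\zeta\mu\rangle|+C\sqrt b\,\Lambda|F\Delta G|\le CN^{1/2}\ell^\alpha|U|^{1/2}+o(N)=o(N).
\]
Finally, fix $L\ge1$ and let $Y_L$ be a mollification of $Y$ in $x$ at scale $L\ell$. Since $Y(\cdot,t)$ is bounded in $C^\alpha$, we have $|\div_xY_L|\le CL^{\alpha-1}\Lambda$ and $|Y-Y_L|\le C(L\ell)^\alpha$. So $Y_L$ contributes at most $C_KL^{\alpha-1}N$. After an integration by parts in $x$, the field $Y-Y_L$ contributes at most
\begin{multline*}
C(L\ell)^\alpha\Big(\int_{\pa^*F\cap(U\times\R)}|\nu'|+\frac{|F\Delta G|}{\sqrt b}\Big)\\
\le CL^\alpha\Big(\ell^\alpha X^{1/2}(|U|+X)^{1/2}+\sqrt b\,\Lambda|F\Delta G|\Big)=L^\alpha o(N).
\end{multline*}
Since $L$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
The set $G$ is admissible, because $C\delta\le\ell\le\beta$. Let $F$ be any admissible set with $\F_h(F,E)\le\G(E)$. Since $E$ is such a set, it suffices to show that Proposition \ref{prop:stab} applies to $F$.

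For $\ell\le r\le r_0:=\beta^{1/(1+\alpha)}$, let $G_r=E_{g_r}$ be given by Proposition \ref{prop:crit} with time step $r^4$, with $G_\ell=G$. Put $X_r=X(F,g_r)$. By \eqref{calib}, \eqref{estg} and \eqref{ellip},
\begin{equation}\label{GE}
|P_\varphi(E)-P_\varphi(G_r)|+|\E(E)-\E(G_r)|\le Cr^{2\alpha}.
\end{equation}
Since $F\subset E_{e+C\beta}$, we have $\E(F)\ge\E(E_{e+C\beta})\ge\E(E)-C\beta$. Hence $P_\varphi(F)\le P_\varphi(E)+C\beta$. Using \eqref{calib} and \eqref{estg} again, we get
\begin{equation}\label{crude}
X_r\le C_1(r^{2\alpha}+\beta r^{\alpha-1}),\qquad X_{r'}\le C_1(X_r+r^{2\alpha})\quad\text{for }\ell\le r'\le r .
\end{equation}
If $\beta=\ell$, then $X_\ell\le C\ell^\alpha$, and case (B) applies.

Let $\alpha\ge\frac{n-1}{n+1}$. Suppose that $X_r\le Kr^{2\alpha}$ for some $r\in[\ell,r_0]$. If $\beta_0$ is small depending on $K$, case (A) applies with time step $r^4$ and $b=C(\beta+r)$. Since $\F_{r^4}\le\F_h$, \eqref{GE} gives
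\[
c_0X_r\le\F_{r^4}(F,E)-\F_{r^4}(G_r,E)\le\G(E)-\G(G_r)\le Cr^{2\alpha}.
\]
These constants do not depend on $K$. By \eqref{crude} we can therefore fix $K\ge2C_1$ so that the bound $X_r\le Kr^{2\alpha}$ passes from $r$ to every $r'\in[r/2,r]$ with $r'\ge\ell$. The bound holds at $r_0$ by \eqref{crude}. Hence it holds at $\ell$, and case (A) applies.
\end{proof}

\section{Iteration}\label{sec:it}
We need a linear estimate that covers both discrete and continuous time. Let $h\ge0$ and $0<T\le1$. If $h>0$, then $T$ is a multiple of $h$, a function $z$ is a sequence with $z(t)=z_k$ for $(k-1)h<t\le kh$, and $\pa^hz_k=(z_k-z_{k-1})/h$. If $h=0$, then $\ell=0$ and $\pa^h=\pa_t$. For $p=1,2$ set
\[
[N]_p=\sup r^{3-p-\alpha}\Big(\fint_I\fint_{B_r(x)}|N|^p\Big)^{1/p}.
\]
The supremum is over $x\in\Sigma$ and intervals $I\subset(0,T]$ of length $r^4\ge h$. Note that
\begin{equation}\label{prod}
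[1]_p\le T^{\kappa/4},\qquad[NN']_1\le T^{\kappa/4}[N]_2[N']_2 .
\end{equation}
We put $w^*(x)=\sup_{|y-x|\le\ell}(|w|+|\nabla w|)(y)$ and
\[
\tn z=\sup_t\|z(t)\|_{1,\alpha}+\sup_{t\ne t'}\frac{\|z(t)-z(t')\|_{C^1}}{(|t-t'|+h)^{\alpha/4}}+[\nabla^2z]_2+[\sqrt h\,\pa^hz]_2 .
\]

\begin{lemma}\label{lem:lin}
Let $a=a[\bar e]$ and $A=A[\bar e]$ with $\bar e\in\CM$. Suppose that $\tn z<\infty$ and that, for a.e.\ $t$ and all $w\in C^1\cap H^2(\Sigma)$,
\begin{equation}\label{ineq}
\Big|\langle\pa^hz,w\rangle+\int(a:\nabla^2z)(A:\nabla^2w)\Big|\le\int\big(N_2|\nabla^2w|+N_1w^*\big).
\end{equation}
Put $\mathsf n=[N_1]_1+[N_2]_2$. For every $\vartheta\in(0,1)$ there are $T_\vartheta,C_\vartheta>0$ such that, if $T\le T_\vartheta$,
\[
\tn z\le C\|z(0)\|_{1,\alpha}+C_\vartheta\mathsf n+C(\vartheta\ell)^\kappa\sup_t\|z(t)\|_{1,\alpha+\kappa}.
\]
The last term is omitted if $h=0$.
\end{lemma}

\begin{proof}
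Put $Z=\sup_t\|z(t)\|_{1,\alpha}$.

\textit{Step 1: $\tn z\le C(Z+\mathsf n)$.} Normalize $Z+\mathsf n=1$. Fix $I=[t_0,t_0+r^4]$; if $h>0$, it suffices to consider endpoints on the grid. Let $u=z-\bar z$, where $\bar z$ is a mollification of $z(t_0)$ at scale $r$. Then $|u(t_0)|\le Cr^{1+\alpha}$ and $|\nabla^2\bar z|\le Cr^{\alpha-1}$. Set
\[
S=\sup_I\big(r^{-1-\alpha}\|u\|_\infty+r^{-\alpha}\|\nabla u\|_\infty\big).
\]
Let $L$ be a large constant, and let $T$ be so small that $Lr\le1$. Take a smooth weight $\eta\simeq\exp(-|x-x_0|/Lr)$ with $|\nabla^j\eta|\le C(Lr)^{-j}\eta$ for $j=1,2$.

We test \eqref{ineq} with $\eta u$; for $h=0$ this is justified by mollification in time. The symbol of the principal part is positive and its coefficients are uniformly continuous. So G\aa rding's inequality applies to $\sqrt\eta\,u$. Together with interpolation and Young's inequality, it gives
\[
\pa^h\!\int\eta u^2+\int\eta\big(h|\pa^hz|^2+c|\nabla^2u|^2\big)\le\frac C{(Lr)^4}\int\eta u^2+C\int\eta\big(N_2^2+r^{2\alpha-2}+Sr^\alpha N_1\big).
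\]
We integrate in time and fix $L$ so that the first term on the right is absorbed. Covering $\Sigma$ by balls of radius $r$, we get
\[
\sup_I\int\eta u^2+\int_I\!\int\eta\big(h|\pa^hz|^2+|\nabla^2u|^2\big)\le C(1+S)r^{m+2+2\alpha}.
\]
The point $x_0$ is arbitrary and $\|u\|_{1,\alpha}\le C$. Interpolation on balls of radius $r$ therefore yields $S\le C(1+S)^{1/2}$. Hence $S\le C$, which proves Step 1.

\textit{Step 2: the H\"older norm.} Let $\zeta$ belong to a fixed finite partition of unity on $\Sigma$, subordinate to charts with unit volume density. Put $U=\zeta z$. Recall the Littlewood--Paley characterization
\[
\|U\|_{1,\alpha}\simeq\|U\|_\infty+\sup_{r\le1}r^{-1-\alpha}\|\phi_r*U\|_\infty,
\]
where $\hat\phi_r(\eta)=\hat\phi(r\eta)$ and $\hat\phi$ is a suitable smooth function supported in an annulus. We have $\|U\|_\infty\le\|z(0)\|_\infty+CT^{\alpha/4}\tn z$. The scales $r\le\vartheta\ell$ contribute the last term in the statement.

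Let $r>\vartheta\ell$ and fix $x_0$. Let $a_0,A_0$ be the values of $a,A$ at a point of $\operatorname{supp}\zeta$ nearest to $x_0$. Put $p(\eta)=(a_0\eta\cdot\eta)(A_0\eta\cdot\eta)$, and define kernels by
\[
\hat K_\tau=\hat\phi_r\,(1+hp)^{-\tau/h}\quad(h>0),\qquad\hat K_\tau=\hat\phi_r\,e^{-\tau p}\quad(h=0).
\]
Their moments vanish. Differentiating the multiplier on the annulus gives
\begin{equation}\label{kernel}
|D^jK_\tau(x)|\le Cr^{-m-j}(1+|x|/r)^{-m-2}\exp\big(-c\tau/(r^4+h)\big),\qquad j\le2 .
\end{equation}
For $t$ on the grid, Duhamel's formula reads
\[
\phi_r*U(t)=K_t*U(0)+\int_0^tK_{\tau(t')}*\big(\pa^hU+p(D)U\big)(t')\,dt',
\]
where $\tau(t')$ is $t-t'$ rounded up to the grid. The first term is at most $Cr^{1+\alpha}\|z(0)\|_{1,\alpha}$.

To bound the integrand at $x_0$, use \eqref{ineq} with $w=\zeta K$, where $K=K_\tau(x_0-\cdot)$. We get the bound
\[
C\int\Big(\big(N_2+|x-x_0|^\alpha|\nabla^2z|+Z\big)|D^2K|+\big(N_1+|\nabla^2z|+Z\big)K^*\Big)dx .
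\]
Cut space-time into cylinders whose radius is the point of $[\ell,T^{1/4}]$ closest to $r$, and sum using \eqref{kernel}. The time integral is at most $C_\vartheta r^{1+\alpha}(\mathsf n+T^{\kappa/4}\tn z)$. We combine this with Step 1 and absorb the terms containing $\tn z$ by taking $T$ small.
\end{proof}

Given $e_0$, let $e_k=e_{k-1}+v_k$ and $\mu_k$ be obtained by applying Theorem \ref{thm:step} to $e_{k-1}$.

\begin{proposition}[Iteration]\label{prop:it}
For every $M_0$ there are $M,T_0,h_0>0$ with the following property. If $\|e_0\|_{1,\alpha}\le M_0$, $|e_0|\le\sigma$ and $h\le h_0$, then $e_k$ is defined and belongs to $\CM$ for $(k-1)h\le T_0$. Moreover, $z_k=e_{k+1}$ satisfies $\tn z\le M$ on $[0,T]$ for every $T\le T_0$.
\end{proposition}

\begin{proof}
By \eqref{estg}, $\|e_1\|_{1,\alpha}\le M_1=M_1(M_0)$. Let $S_k$ be the norm $\tn z$ on $[0,kh]$, with $S_0=\|e_1\|_{1,\alpha}$. Suppose that $S_{k-1}\le M$ and $kh\le T_0$. If $T_0$ is small, then $|e_j|\le2\sigma$ for $j\le k$. So $e_{k+1}$ is defined. By \eqref{estg} and Morrey's inequality,
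\[
S_k\le C_M,\qquad\ell^\kappa\|e_j\|_{1,\alpha+\kappa}\le C_M\quad(1\le j\le k+1).
\]
For $2\le j\le k+1$ put $\mathsf d_j=|\nabla^2e_j|+|\nabla^2e_{j-1}|+|v_j|/\sqrt h$. Then $[\mathsf d]_2\le C_M$. By \eqref{EL}, \eqref{xiv}, \eqref{H} and \eqref{estmu},
\begin{gather}
\int\frac{v_j}hw=\int\mu_j\div(A[e_{j-1}]\nabla w)+O\Big(\int\frac{v_j^2}hw^*\Big),\notag\\
\mu_j=H[e_j]-q[e_j]+O(\ell^\alpha\mathsf d_j)=-a[e_j]:\nabla^2e_j+O(1+\ell^\alpha\mathsf d_j).\label{muj}
\end{gather}
Also $\|e_j-e_1\|_{C^1}\le C_MT_0^{\alpha/4}$ and $|\nabla A[e_{j-1}]|\le C_M(1+\mathsf d_j)$. Hence $z$ satisfies \eqref{ineq} with $\bar e=e_1$ and
\begin{equation}\label{N12}
N_2=C_M(1+T_0^{\alpha/4}\mathsf d),\qquad N_1=C_M(1+\mathsf d^2),\qquad\mathsf n\le C_MT_0^{\kappa/4}.
\end{equation}
Lemma \ref{lem:lin} gives
\[
S_k\le C(M_1)+C_{\vartheta,M}T_0^{\kappa/4}+C_M\vartheta^\kappa .
\]
Choose first $M=M_0+M_1+C(M_1)+2$, then $\vartheta$, and then $T_0$. We obtain $S_k\le M$, and the proposition follows by induction.
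\end{proof}

\section{Proof of the main theorems for short times}\label{sec:short}
\begin{theorem}\label{thm:short}
For every $M_0$ there is $T_0>0$ with the following property. If $\|e_0\|_{1,\alpha}\le M_0$ and $|e_0|\le\sigma$, then \eqref{pde} has a unique classical solution $e$ on $[0,T_0]$ with $e(0)=e_0$. Let $e_0^h$ satisfy the same bounds and converge uniformly to $e_0$, and let $e^h$ be the discrete flow starting from $e^h_0$. Then $e^h(t)\to e(t)$ in $C^{1,\gamma}$ for all $\gamma<\alpha$, uniformly on $[0,T_0]$.
\end{theorem}

\begin{proof}
\textit{Step 1: the limit equation.} By Proposition \ref{prop:it}, a subsequence converges in the stated sense to some $e$ with $e(0)=e_0$ and $\tn e\le M$. From now on the norm is the one with $h=0$. By minimality and \eqref{EL},
\[
h\sum_k\int A[e_{k-1}]\nabla\mu_k\cdot\nabla\mu_k=\frac1h\sum_k\|\xi_{v_k}\|_*^2\le2\G(E_{e^h_0})\le C .
\]
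Together with \eqref{muj}, this shows that $\mu^h$ converges weakly in $L^2(0,T_0;H^1)$ to $\mu=H[e]-q[e]$. By \eqref{L2} and \eqref{estg},
\[
\sum_k\|v_k\|_2^2\le C\ell^\alpha\sum_k\|\xi_{v_k}\|_*\le C\ell^\alpha .
\]
So the errors in \eqref{xiv} vanish in the limit, and $e$ solves \eqref{pde} weakly.

Put $a=a[e_0]$ and $A=A[e_0]$. After an integration by parts, the equation reads
\begin{equation}\label{weak}
\langle\pa_te,w\rangle+\int(a:\nabla^2e)(A:\nabla^2w)=\int\big(\mathcal N_2(e):\nabla^2w+\mathcal N_1(e)\cdot\nabla w\big),
\end{equation}
where
\[
\mathcal N_2(e)=(a:\nabla^2e)A+(H[e]-q[e])A[e],\qquad\mathcal N_1(e)=(H[e]-q[e])\div A[e].
\]

\textit{Step 2: uniqueness.} Fix $M'$ and, for small $T$, consider the convex set $\mathcal B=\{z:z(0)=e_0,\ \tn z\le M'\}$. The map $\mathcal N=(\mathcal N_1,\mathcal N_2)$ is smooth on $\mathcal B$ for the norms $\tn\cdot$ and $[\cdot]_1+[\cdot]_2$, with bounded derivatives. This follows from \eqref{prod} and the smoothness of $q$.

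An increment $y$ with $y(0)=0$ satisfies $\sup_t\|y\|_{C^1}\le T^{\alpha/4}\tn y$. The coefficient of $\nabla^2z$ in $\mathcal N_2(z)$ is $O(T^{\alpha/4})$ on $\mathcal B$. Using \eqref{prod} for the other terms, we find that on such increments
\begin{equation}\label{small}
\|D\mathcal N(z)\|\le C_{M'}T^{\kappa/4}\qquad\text{for }z\in\mathcal B .
\end{equation}
If $e,e'\in\mathcal B$ solve \eqref{weak}, Lemma \ref{lem:lin} gives $\tn{e-e'}\le C_{M'}T^{\kappa/4}\tn{e-e'}$. So they agree for a short time. Repeating the argument, we get uniqueness among solutions of finite norm. In particular, the whole family $e^h$ converges.

Every classical solution has finite norm near $t=0$. Indeed, let $S(T)$ be its norm on $[t_0,t_0+T]$, with $t_0>0$. This is continuous in $T$ and tends to $\|e(t_0)\|_{1,\alpha}$ as $T\to0$. Lemma \ref{lem:lin} with $\bar e=e(t_0)$ gives $S\le C+C(S)T^{\kappa/4}$, with $C(S)$ locally bounded. Hence $S(T)\le C+1$ for a time $T$ independent of $t_0$, and we let $t_0\to0$.

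\textit{Step 3: smoothness.} Let $V_1,\dots,V_N$ be smooth vector fields spanning $T\Sigma$ at each point. For small $\lambda=(\lambda_0,\dots,\lambda_N)$, let $\tau^\lambda_t$ be the flow of $\sum_{i\ge1}\lambda_iV_i$. Put
\[
e_\lambda(t)=e((1+\lambda_0)t)\circ\tau_t^\lambda .
\]
Then $e_\lambda\in\mathcal B$ for a suitable $M'=M'(M)$. A change of variables shows that $e_\lambda$ solves \eqref{weak} with a right-hand side $\mathcal N(e_\lambda,\lambda)$ of the same structure, plus a term in $w$ of the same type as $\mathcal N_1$. This map is smooth in both arguments. It satisfies \eqref{small} with $T^{\kappa/4}+|\lambda|$ in place of $T^{\kappa/4}$.

For small $T$, Lemma \ref{lem:lin} gives $\tn{e_\lambda-e_{\lambda'}}\le C|\lambda-\lambda'|$. Suppose that the mixed difference quotients of $\lambda\mapsto e_\lambda$ of order less than $j$ are bounded. A quotient $y$ of order $j$ vanishes at $t=0$ and satisfies \eqref{ineq} with
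\[
\mathsf n\le C_{M'}(T^{\kappa/4}+|\lambda|)\tn y+C_j .
\]
So it is bounded too. Thus $\lambda\mapsto e_\lambda$ is smooth. For $t>0$ the map $\lambda\mapsto(\tau_t^\lambda(x),(1+\lambda_0)t)$ is a submersion at $0$. Hence, after decreasing $T_0$, the function $e$ is smooth on $\Sigma\times(0,T_0]$.
\end{proof}

\section{Convergence to the global solution}\label{sec:global}
To restart the scheme without losing a constant, we need convergence in the norm of the initial data.

\begin{lemma}\label{lem:restart}
In Theorem \ref{thm:short}, $e^h(t)\to e(t)$ in $C^{1,\alpha}$ for every $t\in(0,T_0)$.
\end{lemma}

\begin{proof}
Let $0<\tau<t/2$, and round the endpoints of $[t-\tau,t]$ up to the grid. Freeze the coefficients at the left endpoint. As in \eqref{N12}, $e^h$ satisfies \eqref{ineq} on this interval with $\mathsf n\le C\tau^{\kappa/4}$.

Let $\chi$ increase linearly from $0$ to $1$ on the interval, and put $z=\chi\,(e^h-e(t))$. Then $z$ satisfies \eqref{ineq} after we add $C|\nabla^2e(t)|$ to $N_2$ and $C\tau^{-1}\sup|e^h-e(t)|$ to $N_1$. Since $e$ is smooth near time $t$, both terms are at most $C_t+o(1)$ as $h\to0$. The function $z$ vanishes at the left endpoint, so Lemma \ref{lem:lin} gives
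\[
\limsup_{h\to0}\|e^h(t)-e(t)\|_{1,\alpha}\le C_{\vartheta,t}\,\tau^{\kappa/4}+C\vartheta^\kappa .
\]
Let $\tau\to0$ and then $\vartheta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:thin}]
Theorem \ref{thm:short} and continuation give the unique maximal classical solution. Fix $T<T^*$. By compactness, there are finitely many collars and a number $M_0$ such that each $E_t$ with $t\le T$ equals $E_e$ in one of them, with $|e|<\sigma$ and $\|e\|_{1,\alpha}<M_0$. Choose $M$ and $T_0$ so that Proposition \ref{prop:it} and Theorem \ref{thm:short} hold in all these collars. Let $\beta_0$ be the smallest of the corresponding constants of Theorem \ref{thm:step}.

These results prove all the assertions on $[0,T_0]$. By Lemma \ref{lem:restart}, at time $T_0/2$ the discrete sets converge in $C^{1,\alpha}$ to the smooth set $E_{T_0/2}$. For small $h$ they therefore satisfy $|e|\le\sigma$ and $\|e\|_{1,\alpha}\le M_0$ in the collar assigned to that time. So we can restart with the same constants. Finitely many restarts cover $[0,T]$.
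\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}
\subsection{A drop at a focal point}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Here $\G=P$ is the perimeter. Put $\alpha_*=\frac{n-1}{n+1}$, $h=\ell^4$ and, in this proof only, $\delta=\ell^{1+\alpha_*}\log(1/\ell)$. Since $(1+\alpha_*)m/n=2\alpha_*$, as $\ell\to0$ we have
\begin{equation}\label{orders}
\ell^2\ll\delta\ll\ell,\qquad\delta\ll\delta^{m/n}\ll\delta^2/\ell^2 .
\end{equation}

\textit{Step 1: a rippled cap.} Let $S$ be a smooth set, and let $B\Subset\Omega$ be an open ball of radius $r_0$, disjoint from $S$, such that $\pa S\cap\pa B$ contains a spherical cap. Let $r$ be the distance from the center of $B$. Let $y$ be the arclength from the pole of the cap, extended as a constant along rays. Put $\varsigma=(r_0^n-r^n)/(nr_0^m)$. Lebesgue measure is then the product of $d\varsigma$ and the area measure of $\pa B$. Let $\mathsf a(y)$ be the $\Ha^{m-1}$ measure of the parallel at $y$.

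Fix a bump function $\chi(y)\ge0$, with $\chi^{1/n}$ smooth, which is positive exactly on an interval whose closure avoids the pole and the rim of the cap. Let $S_\ell\subset S$ be obtained by replacing $\{\varsigma<0\}$ near the cap with
\[
\{\varsigma<\delta\chi(y)(\cos(y/\ell)-1)\}.
\]
Let $E\subset S_\ell$ agree with $S_\ell$ in a fixed neighborhood of the cap and be $\ell^2$-close to it in $C^1$. We assume that $S=E_g$ and $E=E_e$ in a fixed collar, with a fixed bound in $C^{1,\alpha_*/2}$. Let $\theta_0$ be the corresponding constant of Lemma \ref{lem:xi}. All other constants may depend on $S$ and $B$. Put
\[
I=\frac{\delta^2}{\ell^2}\int\chi^2\mathsf a\,dy .
\]
Expanding the area and using \eqref{orders}, we find $P(E)=P(S)+(\frac14+o(1))I$.

\textit{Step 2: if $F=E_{e+v}$ and $\|v\|_{C^1}\le\theta_0$, then}
\begin{equation}\label{lower}
\F_h(F,E)\ge P(E)-\big(\tfrac18+o(1)\big)I .
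\end{equation}
We may assume $\F_h(F,E)\le P(E)$. Put $N=\|\nabla v\|_2^2+\|\xi_v\|_*^2/h$. Formula \eqref{calib} for the smooth function $g$ gives $N\le CI+C\|v\|_2$. By \eqref{L2}, $\|v\|_2^2\le C\ell^2N$. Hence $N\le CI$ and $\|v\|_2\le C\delta$.

Let $\mathbf n$ be a smooth field with $|\mathbf n|\le1$ which equals the gradient of the signed distance near $\pa S$. Let $\eta(r)$ be a fixed cutoff with small support, equal to $1$ near $r_0$. Define
\[
Y=\frac\delta{2\ell}\frac r{r_0}\eta\chi\sin\frac y\ell\ \frac{\nabla y}{|\nabla y|},\qquad
Z=\frac{\mathbf n+Y}{\sqrt{1+|Y|^2}},\qquad w=\frac\delta{2\ell^2}\eta\chi\cos\frac y\ell .
\]
Then $|Z|\le1$, $\div Z=w+o(\delta/\ell^2)$ and $|w-w\circ\pi|\le C\delta\ell^{-3}d$. A direct computation gives
\[
\int_{\pa E}(1-Z\cdot\nu_E)=\big(\tfrac1{16}+o(1)\big)I,\qquad\frac h2\int_{\pa E}|\nabla_{\pa E}w|^2=\big(\tfrac1{16}+o(1)\big)I .
\]
By the divergence theorem and $\|v\|_2\le C\delta$,
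\[
P(F)\ge\int_{\pa E}Z\cdot\nu_E+\int(\chi_F-\chi_E)\div Z=P(E)-\frac I{16}+\langle\xi_v,w\rangle+o(I).
\]
Since $\langle\xi_v,w\rangle+\frac1{2h}\|\xi_v\|_*^2\ge-\frac h2\int_{\pa E}|\nabla_{\pa E}w|^2$, we obtain \eqref{lower}.

\textit{Step 3: a better competitor.} Let $\lambda=3/(2\pi^2)$. We define $F$ by lowering the $\varsigma$-height of the cap of $E$ by
\[
\frac{\delta\ell}{2\mathsf a}\,\frac d{dy}\big(\mathsf a\chi\sin(y/\ell)\big)+\lambda\delta\chi
\]
and adding the drop $\{r^n<nr_0^m\lambda\delta\chi(y)\}$ at the center of $B$. Then $|F|=|E|$, and $F$ is admissible if $\beta\ge2r_0$. The drop has perimeter $C\delta^{m/n}=o(I)$. The amplitude of the ripples is halved, so $P(F)=P(S)+(\frac1{16}+o(1))I$.

We now locate the projection of the drop. The crests $\{r=r_0,\ y\in2\pi\ell\mathbb Z\}$ of the cap belong to $\pa E$, and $E\cap B=\emptyset$. Let $z$ be a point of the drop, at radius $r>0$. Let $\gamma_0\le\pi\ell/r_0$ be its angular distance from the nearest crest. If $\pi(z)$ has radius $r'\ge r_0$ and angular distance $\gamma$ from $z$, then
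\[
(r'-r)^2+2r'r(1-\cos\gamma)\le(r_0-r)^2+2r_0r(1-\cos\gamma_0).
\]
Hence $\gamma\le\gamma_0$ and $r'-r_0\le C\ell^2=o(\delta)$. Where $\chi$ is bounded below, it follows that $\pi(z)$ lies within $o(\ell)$ of a crest. This is the nearest crest, unless $y(z)$ is within $o(\ell)$ of a midpoint between two crests.

The measure $\xi_F$ is rotationally symmetric and has total mass zero. Put $\mathsf m(y)=\xi_F(\{y'<y\})$. The projection moves the points of the lowered layer by $O(\delta)$. By the previous paragraph, $|\mathsf m|\le C\delta\ell$ and, in $L^2(dy)$,
\[
\mathsf m(y)=\delta\ell\,\mathsf a\chi\Big(-\frac12\sin\frac y\ell+\lambda\,\mathsf s\Big(\frac y\ell\Big)\Big)+o(\delta\ell),
\]
where $\mathsf s$ is $2\pi$-periodic and $\mathsf s(u)=\pi-u$ on $(0,2\pi)$. The mean values of $\mathsf s\sin$ and $\mathsf s^2$ are $1$ and $\pi^2/3$. Integrating by parts in $y$, we get
\[
\frac{\|\xi_F\|_*^2}{2h}\le\frac{1+o(1)}{2h}\int\frac{\mathsf m^2}{\mathsf a}\,dy=\frac12\Big(\frac18-\lambda+\frac{\pi^2\lambda^2}3+o(1)\Big)I .
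\]
Therefore
\[
\F_h(F,E)\le P(E)-\Big(\frac18+\frac3{8\pi^2}+o(1)\Big)I .
\]
Compare this with \eqref{lower}. If $\ell$ is small, depending on $S$ and $B$, and $\beta\ge2r_0$, then no set $E_{e+v}$ with $\|v\|_{C^1}\le\theta_0$ is a minimizer.

\textit{Step 4: the initial set.} Start from a smooth convex set in $\Omega$ which, after a translation, lies in $\{x_n<0\}$ and has a flat face in $\{x_n=0\}$. Use its normal collar. Choose disjoint closed disks $D_j$ in the face. At stage $j$ we modify the set only near $D_j$, and only by removing material.

Fix a small radius $r_j\le1/j$. Let $k$ be the function whose graph is the lower hemisphere of radius $r_j$, with minimum $-\eps$ at the center of $D_j$. Replace the face by the graph of $\eps\,\Xi(k/\eps)$. Here $\Xi$ is smooth, $\Xi(u)\le\min\{u,0\}$, $\Xi(u)=u$ for $u\le-\frac12$, and $\Xi(u)=0$ for $u\ge1$. This produces a pair $S,B$ as in Step 1. As $\eps\to0$, the modification stays bounded in $C^2$ and tends to zero in $C^1$. Then add ripples with a small $\ell=\ell_j$. They tend to zero in $C^{1,\gamma}$ for each $\gamma<\alpha_*$ as $\ell_j\to0$.

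We may thus arrange that stage $j$ has size at most $2^{-j}$ in $C^{1,\alpha_*(1-2^{-j})}$, and at most $2^{-j}\ell_i^2$ in $C^1$ for all $i<j$. The limit $E_0$ is of class $C^{1,\alpha}$ for all $\alpha<\alpha_*$. It is an admissible choice of $E$ in Step 1 for every $j$. The assertion follows with $h_j=\ell_j^4$, because $2r_j\le\beta$ for large $j$.
\end{proof}

\subsection{Sets that cannot move}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Put $\alpha=(m-2)/m$. The torus $\Sigma=\R^m/\mathbb Z^m$ embeds in $\Omega$ as a hypersurface, and we fix a collar around it. Let $\mathcal X$ be the set of functions with $|e|<\sigma$ in the closure of $C^\infty(\Sigma)$ in $C^{1,\alpha}$. This is a Baire space.

Let $C_j^+(e)$, respectively $C_j^-(e)$, be the compact set of points of $\Sigma$ at which $E_e$ has an exterior, respectively interior, tangent ball of radius $1/j$. These sets increase with $j$ and are upper semicontinuous in $e$. So, with $\operatorname{cap}$ denoting the $H^1$ capacity on $\Sigma$, the sets
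\[
\mathcal U_j^\pm=\{e\in\mathcal X:\operatorname{cap}C_j^\pm(e)<1/j\}
\]
are open.

\textit{Claim: $\mathcal U_j^\pm$ is dense.} Let $K\subset\R/\mathbb Z$ be a self-similar Cantor set of dimension $\alpha$, or a point if $\alpha=0$. Its natural probability measure $\mathfrak m$ satisfies $\mathfrak m(J)\le C|J|^\alpha$ on intervals. We have $\Ha^{m-2}(K^m)<\infty$, so $K^m$ has zero capacity; see \cite[Section 4.7]{EG}, the case of a point in dimension two being elementary.

Let $p_\eps$ be the periodic function with zero mean such that $p_\eps''=1-\mathfrak m_\eps$, where $\mathfrak m_\eps$ is a mollification of $\mathfrak m$ at scale $\eps$. It is bounded in $C^{1,\alpha}$, uniformly in $\eps$. For a smooth $e\in\mathcal X$ and $k\in\mathbb N$ put
\[
e'(x)=e(x)+Lk^{-2}\sum_{i=1}^mp_\eps(kx_i).
\]
Then $\|e'-e\|_{1,\alpha}\le CLk^{\alpha-1}$. As long as this is small, at the points of $C_j^+(e')$ we have $\pa_{ii}e'\le C(j,e)$ for all $i$. Fix $L>C(j,e)+\|D^2e\|_\infty$, and then $k$ large. At such points $p_\eps''(kx_i)<1$, so $\dist(kx_i,K)\le\eps$ for all $i$. Thus $C_j^+(e')$ lies in an arbitrarily small neighborhood of a fixed compact set of zero capacity. Hence $e'\in\mathcal U_j^+$ for small $\eps$. For $\mathcal U_j^-$, change the sign of $L$. This proves the claim.

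By Baire's theorem there is $e\in\mathcal X$ for which all the sets $C_j^\pm=C_j^\pm(e)$ have zero capacity, and hence zero measure. In particular $E_0=E_e$ is not of class $C^2$.

Suppose that $d_{H^{-1}}(F,E_0)<\infty$. The measure $\xi_F$ is concentrated on $\bigcup_j(C_j^+\cup C_j^-)$. For a compact subset $C'$ of one of these sets, there are Lipschitz functions $0\le w_i\le1$ with $w_i\to\chi_{C'}$ pointwise and $\|\nabla w_i\|_2\to0$. Hence $\xi_F(C')=0$, and so $\xi_F=0$.

It follows that the push-forwards of Lebesgue measure on $F\setminus E_0$ and on $E_0\setminus F$ coincide. The first is concentrated on $\bigcup_jC_j^+$ and the second on $\bigcup_jC_j^-$. So both are concentrated on $\bigcup_j(C_j^+\cap C_j^-)$. The normal of $E_0$ is Lipschitz on $C_j^+\cap C_j^-$, because the exterior ball at one point is disjoint from the interior ball at any other. Since this set is $\Ha^m$-null, the normal lines through it cover a Lebesgue null set. Therefore $|F\Delta E_0|=0$.
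\end{proof}

\end{document}
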